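\documentclass{amsart}

\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\bH{{\mathbb H}}
\def\A{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\M{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\X{{\mathcal X}}
\def\G{\Gamma}
\def\g{{\mathfrak g}}
\def\lsp{{\mathfrak{sp}}}
\def\Fbar{\overline{F}}
\def\Zhat{\widehat{\Z}}
\def\Sp{{\mathrm{Sp}}}
\def\SL{{\mathrm{SL}}}
\newcommand\End{\operatorname{End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}

\begin{document}

\title[Schiffer Variations and Monodromy]{Schiffer Variations and the Monodromy of Codimension-One Families of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $g\ge 3$. Hain proved that the monodromy of a family of curves whose base dominates a divisor in a moduli space of pointed genus $g$ curves with level structure has open closure in $\Sp_g(\Zhat)$. We give a short proof that treats all genera at once and uses no compactification or degeneration. Standard results reduce the theorem to linear algebra on a single fiber, where a zero of the conormal quadratic differential supplies a transvection. The same argument applies to principally polarized abelian varieties.
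\end{abstract}

\maketitle

\section{Introduction}

Fix integers $g\ge 3$, $n\ge 0$ and $\ell\ge 1$. Let $\M_g[\ell]$ be the moduli orbifold of compact Riemann surfaces of genus $g$ with level $\ell$ structure, and let $\cC_g^n[\ell]$ be the $n$-fold fiber product of its universal curve. A morphism $E\to\cC_g^n[\ell]$ determines a family of curves over $E$. The action of $\pi_1(E,e_o)$ on the first cohomology of the fiber is a homomorphism to the group $\Sp_g(\Z)$ of integral symplectic matrices of size $2g$. It extends to a homomorphism from the profinite completion $\pi_1(E,e_o)^\wedge$ to $\Sp_g(\Zhat)$. We give a new proof of the main theorem of \cite{hain}.

\begin{bigtheorem}[Hain]
\label{thm:main}
Let $D$ be an irreducible divisor in $\cC_g^n[\ell]$, where $g\ge 3$, $n\ge 0$ and $\ell\ge 1$. For every smooth variety $E$ and every dominant morphism $E\to D$, the monodromy homomorphism
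$$
\pi_1(E,e_o)^\wedge \to \Sp_g(\Zhat)
$$
has image of finite index.
\end{bigtheorem}

This covers divisors in the open subset $\M_{g,n}[\ell]$ of $\cC_g^n[\ell]$ as well. The proof also gives Hain's analogue for abelian varieties (Theorem~\ref{thm:ppav}).

The proof in \cite{hain} has three cases. When $g\ge 5$, it applies a ``non-abelian strictness theorem'', which rests on the Lefschetz theorems of Goresky and MacPherson. Its hypotheses are checked using the Satake compactification and Putman's computation of the Picard number of $\M_g[\ell]$. When $g=3$, the same theorem is applied to $\A_3[\ell]$, using Borel's work on stable cohomology. When $g=4$, following a suggestion of Nori, Hain proves that the monodromy is Zariski dense and then applies strong approximation. Density comes from Hodge theory and a dimension count, special to genus $4$, in the classification of hermitian symmetric spaces.

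Two later papers bear on Zariski density in every genus. Frediani, Ghigi and Pirola \cite[Thm.~1.3]{fgp} show that no proper totally geodesic subvariety of $\A_g$ contains the image of a divisor of $\M_g$, a result that can replace the dimension count. They argue by induction on $g$, using the behaviour of the divisor at the boundary and, for $g=3$, a theorem of Berndt and Olmos. Luo and Watanabe \cite{lw} prove Zariski density in positive characteristic. They show that the generic jacobian of the divisor is simple, construct a degeneration of toric rank one, deduce that the jacobian has no extra endomorphisms, and then generate the symplectic Lie algebra from the resulting rank one inertia operator.

Our observation is that, over $\C$, a rank one operator is already present at a general point of the divisor. By theorems of Deligne, the Lie algebra $\g$ of the Zariski closure of the monodromy group contains the derivatives of the period mapping and their complex conjugates. The tangent space of a divisor of $\M_g$ at a general point $[C]$ is the annihilator of a quadratic differential $q$ on $C$. It therefore contains the Schiffer variation at a zero of $q$, along which the derivative of the period mapping has rank one. Moving this operator by the other derivatives shows that $\g$ contains every rank one element of the symplectic Lie algebra. This takes a few lines, and uses only that, up to scalars, $q$ is a product of two abelian differentials in at most finitely many ways. There is no need to prove first that the monodromy is irreducible.

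The linear algebra is isolated in Theorem~\ref{thm:generation}. Beyond textbook material, we quote only the semisimplicity theorem, the theorem of the fixed part and strong approximation. They are stated in Section~\ref{sec:prelim}. None of them concerns divisors or moduli spaces, and they already underlie the genus $4$ case in \cite{hain}.

\bigskip

\noindent{\em Conventions:} Varieties are complex and irreducible, and fundamental groups are taken in the classical topology. The dual of a vector space $Q$ is $Q^\ast$, and the annihilator of $q\in Q$ in $Q^\ast$ is $q^\perp$.

\bigskip

\noindent{\em Acknowledgments:} The plan of combining Hodge theory with strong approximation is Nori's \cite[\S5.3]{hain}. Ciliberto and van der Geer \cite{cvdg} used products of abelian differentials to bound the dimension of loci of non-simple jacobians. Landesman, Litt and Sawin \cite{lls} used derivatives of period mappings along Schiffer variations to compute monodromy groups. The cone $S$ of Section~\ref{sec:proof} is borrowed from the proof of the Kazhdan--Margulis theorem in \cite[Lem.~5.11]{weil}. A related bracket computation, for one explicit family of genus $3$ curves, appears in \cite[Lem.~6.4]{ceresa}.

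\section{Setup and Statement of the Generation Theorem}

\subsection{Setup}
\label{sec:setup}
The data are:
\begin{enumerate}

\item the complexification $(H,\langle\ ,\ \rangle)$ of a real symplectic vector space of dimension $2g$;

\item a lagrangian subspace $F$ of $H$ with $H=F\oplus\Fbar$;

\item an identification $F=H^0(Y,L)$, where $L$ is an ample, base point free line bundle on a smooth projective variety $Y$ of positive dimension.

\end{enumerate}
Put $Q=H^0(Y,L^{\otimes 2})$, so that two elements $\alpha,\beta$ of $F$ have a product $\alpha\beta\in Q$. The symplectic form pairs $\Fbar$ perfectly with $F$. Each $\xi\in Q^\ast$ therefore determines a unique endomorphism $\theta_\xi$ of $H$ with
\begin{equation}
\label{eqn:theta}
\theta_\xi(\Fbar)=0,\qquad \theta_\xi(F)\subseteq\Fbar,\qquad
\langle\theta_\xi\alpha,\beta\rangle=\xi(\alpha\beta)\quad(\alpha,\beta\in F).
\end{equation}
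The map $X\mapsto\langle X\,\cdot\,,\cdot\,\rangle$ identifies $\lsp(H)$ with the space of symmetric bilinear forms on $H$. In particular, $\theta_\xi\in\lsp(H)$. Note also that $\theta_\xi^2=0$.

\subsection{Two examples}
\label{sec:examples}
\begin{itemize}

\item For a smooth projective curve $C$ of genus $g\ge 2$, take $H=H^1(C;\C)$, $F=H^{1,0}(C)$ and $(Y,L)=(C,K_C)$. Then $Q$ is the space of quadratic differentials, and $Q^\ast=H^1(C,T_C)$ by Serre duality.

\item For a principally polarized abelian variety $A$ of dimension $g\ge 2$, take $H=H^1(A;\C)$ and $F=H^{1,0}(A)$. Let $Y$ be the projective space of lines in $F^\ast$ and let $L=\cO(1)$. Then $Q=S^2F$.

\end{itemize}

\subsection{Statement of the Generation Theorem}

\begin{theorem}
\label{thm:generation}
In the setting of Section~\ref{sec:setup}, assume that $g\ge 3$, and let $q$ be a non-zero element of $Q$. If a complex Lie subalgebra $\g$ of $\lsp(H)$ is stable under complex conjugation and contains $\theta_\xi$ for all $\xi\in q^\perp$, then $\g=\lsp(H)$.
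\end{theorem}

The proof is in Section~\ref{sec:proof} and does not depend on the intervening sections.

\section{Hodge Theoretic and Arithmetic Preliminaries}
\label{sec:prelim}

\subsection{The derivative of the period mapping}

Let $f:\X\to E$ be a family of smooth projective curves of genus $g$, or of principally polarized abelian varieties of dimension $g$, over a smooth variety. Put $\bH=R^1f_\ast\C$, and let $H=F\oplus\Fbar$ be the Hodge decomposition of its fiber at $e_o$, with $F=H^{1,0}$. Write $\G\subseteq\Sp_g(\Z)$ for the image of $\pi_1(E,e_o)$, write $G$ for the Zariski closure of $\G$ in $\Sp(H)$, and write $\g$ for the Lie algebra of $G$.

\begin{theorem}[Deligne]
\label{thm:deligne}
For every $m\ge 0$:
\begin{enumerate}

\item $H^{\otimes m}$ is a semisimple $\G$-module;

\item the Hodge components of a flat global section of $\bH^{\otimes m}$ are flat.

\end{enumerate}
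\end{theorem}

These are the semisimplicity theorem and the theorem of the fixed part \cite[4.2.6, 4.1.2]{hodge}, applied to the fiber powers of $f$. See also \cite[Thms.~7.25, 7.22]{schmid}.

Let $\nabla$ be the flat connection on the smooth vector bundle $\cH^{1,0}\oplus\cH^{0,1}$ associated to $\bH$, and let $u$ be a tangent vector of type $(1,0)$ at $e_o$. Because $\cH^{1,0}$ is a holomorphic subbundle, it is preserved by $\nabla_{\bar u}$, and so $\cH^{0,1}$ is preserved by $\nabla_u$. Thus
\begin{equation}
\label{eqn:nabla}
\nabla_u=\partial_u+\theta(u),
\end{equation}
where $\partial_u$ preserves Hodge types, and $\theta(u)\in\End H$ kills $\Fbar$ and maps $F$ to $\Fbar$. The map $\theta(u):F\to\Fbar\cong H/F$ is the derivative of the period mapping along $u$. By the Leibniz rule, (\ref{eqn:nabla}) also holds on tensor powers, with $\theta(u)$ acting as a derivation. The next statement is a standard consequence of Theorem~\ref{thm:deligne}; we include its proof.

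\begin{proposition}
\label{prop:higgs}
The Lie algebra $\g$ is stable under complex conjugation and contains every $\theta(u)$.
\end{proposition}

\begin{proof}
The first assertion holds because $\G$ consists of real matrices.

A $\G$-invariant tensor $t\in H^{\otimes m}$ extends to a flat global section, whose components $t^{a,b}$ are flat by Theorem~\ref{thm:deligne}(2). The part of type $(a-1,b+1)$ of the equation $\nabla_u t^{a,b}=0$ reads $\theta(u)t^{a,b}=0$. So $\theta(u)$ kills every $\G$-invariant tensor. In particular it kills the tensor dual to the polarization, and so lies in $\lsp(H)$.

It remains to see that $G$ is defined by invariant tensors. Recall that every algebraic representation of $\Sp(H)$ imbeds in a sum of tensor powers of $H$. By Chevalley's theorem \cite[Thm.~5.1]{borel}, $G$ is the stabilizer of a line in such a representation $V$. Theorem~\ref{thm:deligne}(1) provides a $\G$-invariant projector $p\in\End V$ onto this line. The stabilizer of $p$ in $\Sp(H)$ is a Zariski closed subgroup of $G$ containing $\G$, so it equals $G$. Since $\End V$ also imbeds in a sum of tensor powers, $\theta(u)$ kills $p$. Hence $\theta(u)\in\g$.
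\end{proof}

\subsection{Strong approximation}

We use the case of the simply connected group $\Sp_g$ of the theorem of Matthews, Vaserstein and Weisfeiler \cite{mvw}; see also \cite[Thm.~5.4]{nori}.

\begin{theorem}
\label{thm:sa}
If a finitely generated subgroup of $\Sp_g(\Z)$ is Zariski dense in $\Sp_g(\C)$, then its closure in $\Sp_g(\Zhat)$ has finite index.
\end{theorem}

\section{Monodromy Theorems}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:curves}

Let $\phi$ be the morphism from $E$ to the coarse moduli space of genus $g$ curves. The divisor $D$ has dimension $3g-4+n$, and its fibers over this space have dimension at most $n$. As $E$ dominates $D$, the image of $\phi$ has dimension at least $3g-4$. So $d\phi$ has rank at least $3g-4$ at some point. We take this point to be $e_o$, since moving the base point only conjugates the monodromy group.

Let $C$ be the curve over $e_o$, and use the first example of Section~\ref{sec:examples}. Near $e_o$, the morphism $\phi$ factors through the classifying map to the Kuranishi space of $C$, whose derivative is the Kodaira--Spencer map
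$$
\kappa:T_{e_o}E\to H^1(C,T_C)=Q^\ast.
$$
Thus $\kappa$ has rank at least $3g-4=\dim Q-1$, and its image contains $q^\perp$ for some non-zero $q\in Q$.

The classical formula for the derivative of the period mapping \cite[Ch.~10]{voisin} says that $\theta(u)$ is cup product with $\kappa(u)$. With Serre duality suitably normalized, this means that
$$
\langle\theta(u)\alpha,\beta\rangle=\kappa(u)(\alpha\beta)\qquad(\alpha,\beta\in F),
$$
that is, $\theta(u)=\theta_{\kappa(u)}$. By Proposition~\ref{prop:higgs}, $\g$ satisfies the hypotheses of Theorem~\ref{thm:generation}. Therefore $\g=\lsp(H)$ and, as $\Sp(H)$ is connected, $\G$ is Zariski dense.

The fundamental group of a variety is finitely generated, and the image of $\pi_1(E,e_o)^\wedge$ in $\Sp_g(\Zhat)$ is the closure of $\G$. It has finite index by Theorem~\ref{thm:sa}. \qed

\subsection{Abelian varieties}

Let $\A_g[\ell]$ be the moduli orbifold of $g$-dimensional principally polarized abelian varieties with level $\ell$ structure, and let $\X_g^n[\ell]$ be the $n$-fold fiber product of its universal family.

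\begin{theorem}[Hain]
\label{thm:ppav}
Theorem~\ref{thm:main} remains true with $\X_g^n[\ell]$ in place of $\cC_g^n[\ell]$.
\end{theorem}

\begin{proof}
The same dimension count shows that, for a suitable $e_o$, the derivative at $e_o$ of the local period mapping from $E$ to Siegel space has corank at most $1$. Use the second example of Section~\ref{sec:examples}. The tangent space of Siegel space at $F$ consists of the maps $F\to\Fbar$ whose associated bilinear form on $F$ is symmetric. These are the $\theta_\xi$ with $\xi\in(S^2F)^\ast=Q^\ast$. So the $\theta(u)$ include all $\theta_\xi$ with $\xi$ in some hyperplane $q^\perp$, and we conclude as in Section~\ref{sec:curves}.
\end{proof}

\section{Proof of the Generation Theorem}
\label{sec:proof}

\subsection{The cone of transvections}

For $v\in H$, define $N_v\in\lsp(H)$ by
$$
N_v(x)=\langle v,x\rangle v.
$$
The symmetric form associated to $N_v$ is the square of the linear form $\langle v,\cdot\,\rangle$. Squares span the symmetric forms, so the $N_v$ span $\lsp(H)$. It therefore suffices to show that
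$$
S:=\{v\in H: N_v\in\g\}
$$
is all of $H$. The set $S$ is closed, and it is stable under scalar multiplication and complex conjugation. For $\xi\in q^\perp$, it is also stable under $\gamma=\exp\theta_\xi=1+\theta_\xi$, because $\gamma$ normalizes $\g$ and $\gamma N_v\gamma^{-1}=N_{\gamma v}$.

Call $\alpha\in F$ a {\em factor} of $q$ if $q=\alpha\beta$ for some $\beta\in F$. The factors of $q$ lie on finitely many lines through the origin. Indeed, a factor is determined up to a scalar by its divisor, which is effective and bounded by the divisor of $q$.

\begin{lemma}
\label{lem:move}
Let $\alpha$ be a non-zero element of $S\cap F$, and put
$$
W_\alpha=\{\theta_\xi\alpha:\xi\in q^\perp\}\subseteq\Fbar.
$$
Then $S$ contains $\alpha+W_\alpha$ and $W_\alpha$. The subspace $W_\alpha$ has dimension at least $g-1$, and it equals $\Fbar$ unless $\alpha$ is a factor of $q$.
\end{lemma}

\begin{proof}
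For $\xi\in q^\perp$ and $t\in\C-\{0\}$, we have
$$
t\alpha+\theta_\xi\alpha=(1+\theta_{\xi/t})(t\alpha)\in S.
$$
Taking $t=1$, and then letting $t\to 0$, proves the first assertion. By (\ref{eqn:theta}), the annihilator of $W_\alpha$ in $F$ is $\{\beta\in F:\alpha\beta\in\C q\}$. Multiplication by $\alpha$ is injective. So this annihilator has dimension at most $1$, and it vanishes unless $\alpha$ is a factor of $q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:generation}}

{\em Step 1: $S\cap F\neq\{0\}$.} Since $L$ is ample and $\dim Y>0$, the section $q$ vanishes at some point $y\in Y$. Trivialize the fiber of $L$ at $y$, and let $\xi\in q^\perp$ be evaluation at $y$. (For a curve, this is the Schiffer variation at $y$.) Define $v\in\Fbar$ by $\langle v,\alpha\rangle=\alpha(y)$ for all $\alpha\in F$. Then $v\neq 0$, as $L$ is base point free. Both $\theta_\xi$ and $N_v$ kill $\Fbar$ and map $F$ to $\Fbar$, and
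$$
\langle\theta_\xi\alpha,\beta\rangle=\alpha(y)\beta(y)=\langle N_v\alpha,\beta\rangle\qquad(\alpha,\beta\in F).
$$
So $N_v=\theta_\xi\in\g$. Hence $\alpha_1:=\bar v$ is a non-zero element of $S\cap F$.

\smallskip

{\em Step 2: $F\subseteq S$.} By Lemma~\ref{lem:move} and complex conjugation, $S\cap F$ contains the conjugate of $W_{\alpha_1}$. This subspace has dimension at least $g-1\ge 2$, so it is not contained in a finite union of lines. Choose in it a non-zero element $\alpha_2$ that is not a factor of $q$. The lemma gives $\Fbar=W_{\alpha_2}\subseteq S$, and so $F\subseteq S$.

\smallskip

{\em Step 3: $S=H$.} The lemma now shows that $S$ contains $\alpha+\Fbar$ for every non-zero $\alpha\in F$ that is not a factor of $q$. The union of these affine subspaces is dense in $H$, and $S$ is closed. \qed

\section{Discussion}

The hypothesis $g\ge 3$ enters only in Step 2, and it is needed there. Suppose that $C$ has genus $2$. Choose a basis $\alpha,\beta$ of $H^{1,0}(C)$ with $\langle\bar\alpha,\beta\rangle=0$, and take $q=\alpha\beta$. Then $\theta_\xi\alpha\in\C\bar\alpha$ for all $\xi\in q^\perp$. These $\theta_\xi$ and their conjugates preserve the plane spanned by $\alpha$ and $\bar\alpha$, so they do not generate $\lsp(H)$. This is the infinitesimal form of the counterexamples in \cite[\S5.4]{hain}, whose monodromy has Zariski closure $\SL_2\times\SL_2$.

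Our argument uses that the family has codimension at most one in the whole moduli space. It proves Theorem~\ref{thm:main} for all $g\ge 3$, $n\ge 0$ and $\ell\ge 1$. It does not reprove Hain's strictness theorem \cite[Thm.~2.1]{hain}, which it bypasses, nor his variants \cite[Thms.~5.1, 5.2]{hain} for divisors in generic sections of the moduli spaces.

\end{document}
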